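\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Step}[1]{\medskip\noindent\emph{Step #1:}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}
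\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\newcommand{\id}{\mathsf{id}}

\begin{document}

\title[Discrete derived categories via intervals]{Discrete derived categories via intervals:\\ short proofs of the structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead, Pauksztello and Ploog bounded the Hom spaces of discrete derived categories, computed their autoequivalence groups, and classified their silting objects and bounded t-structures. We give short proofs of these three theorems, based on one Ext computation and on representations of quivers of type $A$.
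\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
This article is about the algebras with discrete derived category, which were introduced by Vossieck \cite{Vossieck}. Bobi\'nski, Gei\ss\ and Skowro\'nski \cite{BGS} showed that, outside Dynkin type, the connected ones are derived equivalent to certain algebras $\Lambda(r,n,m)$, and they determined the Auslander--Reiten (AR) quivers of the derived categories. For $n>r$, the case of finite global dimension, Broomhead, Pauksztello and Ploog \cite{BPP} proved three main theorems about $\sD=\Db(\Lambda(r,n,m))$: a uniform bound for Hom spaces between indecomposable objects, a presentation of the autoequivalence group, and a classification of silting subcategories and bounded (co-)t-structures. We reprove all three, for all $n>r\geq1$ and $m\geq0$.

The proofs in \cite{BPP} depend on a description of all Hom-hammocks. It is obtained from the AR quiver and from string modules over the repetitive algebra, by inductions through each kind of component, with a further case analysis when $r=1$. Later approaches specialise larger theories. Arnesen, Laking and Pauksztello \cite{ALP} deduce the Hom bound from their basis for morphisms between string complexes over a gentle algebra. Kalck and Yang \cite{KalckYang} identify $\sD$ with the derived category of a graded quiver of type $\tilde A$, and so with an orbit category of type $A_\infty^\infty$, from which the bound can also be extracted; see also \cite{ChenYang}. They use graded versions of the known derived equivalences and dg orbit categories. Opper \cite{Opper} computes the derived Picard groups of graded gentle algebras by means of surfaces and Hochschild cohomology.

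Our starting point is that a graded quiver of the kind found by Kalck and Yang is already visible among the modules. Delete $r$ arrows from $\Lambda=\Lambda(r,n,m)$ to get a quotient $\Lambda'$. A computation in which every differential vanishes shows that $\Ext^*_\Lambda(\Lambda',\Lambda')$ is a graded path algebra of type $\tilde A$ (Proposition~\ref{prop:ext}). No derived equivalence has to be constructed. A universal coefficient sequence identifies the indecomposable objects with intervals on $r$ lines, and the Hom bound, Theorem~\ref{thm:hom}, follows at once.

An interval has two ends. In Proposition~\ref{prop:ends} we show that they are detected by morphisms from certain objects, which every autoequivalence must permute. This one statement takes the place of the hammocks. It shows that the two twist functors are equivalences, it determines their action, and it yields the autoequivalence group in Theorem~\ref{thm:aut}. In Section~\ref{sec:silting} we observe that the intervals belonging to a bounded heart lie in a finite set of vertices, and deduce the classification, Theorem~\ref{thm:silting}. The proofs use no strings, repetitive algebras or surfaces. The AR quiver of \cite{BGS} is needed only to match our terminology with that of \cite{BPP}. Section~\ref{sec:example} contains an example, and Appendix~\ref{app} states the general results that we quote.

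Several ideas are taken from earlier work. The universal coefficient argument is classical; see \cite[\S3]{KYZ} and \cite{PR}. Ends are an algebraic version of the endpoints of arcs in the geometric models of \cite{Broomhead,OPS}, and the Hom spaces that detect them are those of \cite[Lemma~2.1]{BPP}. The twist functors were introduced in \cite{BPP}, following \cite{Meltzer,ST}. We also follow \cite{BPP} in computing outer automorphisms by rescaling arrows, and in using silting reduction \cite{AI} and the K\"onig--Yang bijections \cite{KY}. No result of \cite{BPP} is assumed.

\section{Discrete derived categories and a graded quiver}

\noindent
The field $\kk$ is algebraically closed. Modules are finite-dimensional right modules, paths are composed from left to right, and $\hom=\dim\Hom$. We do not distinguish between isomorphic objects.

\subsection{The algebras}
Fix $n>r\geq1$ and $m\geq0$, and put
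\[ p=m+r,\qquad q=n-r . \]
The quiver of $\Lambda=\Lambda(r,n,m)$ has vertices $-m,\dots,n-1$ and one arrow $a_i\colon i\to i+1$ for each vertex $i$, where the label $n$ is identified with $0$. The relations are $a_{i-1}a_i=0$ for $q<i\leq n$. We write $P(i)=e_i\Lambda$ and $S(i)$ for the projective and the simple module at $i$, and $\sD=\Db(\Lambda)$.

Let $\Lambda'=\Lambda/(a_{q+1},\dots,a_n)$. This is the path algebra, without relations, on the remaining arrows. We regard $\Delta(i)=e_i\Lambda'$ as a $\Lambda$-module. It is uniserial, with composition factors
\[ i,\dots,0\quad(i\leq0),\qquad\quad i,\dots,q+1\quad(1\leq i\leq q),\qquad\quad i\quad(q<i\leq n). \]
We have $\Delta(i)=P(i)$ for $1\leq i\leq q$, and there are exact sequences
\begin{align}
 &0\to\Delta(i+1)\to\Delta(i)\to S(i)\to0 && (i<0\text{ or }1\leq i\leq q), \label{eq:simple}\\
 &0\to\Delta(i+1)\to P(i)\to\Delta(i)\to0 && (q<i<n), \label{eq:cycle}\\
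 &0\to\Delta(1)\to P(i)\to\Delta(i)\to0   && (i\leq0). \label{eq:tail}
\end{align}
By \eqref{eq:simple}, the module $\Delta=\bigoplus_i\Delta(i)$ generates $\sD$ as a thick subcategory. By \eqref{eq:cycle} and \eqref{eq:tail}, it has finite projective dimension. Hence $\Lambda$ has finite global dimension, so $\sD$ has a Serre functor $\SSS$ and an AR translation $\tau=\Sigma^{-1}\SSS$.

\subsection{The Ext algebra of $\Delta$}
Let $\Gamma$ be the graded quiver on the vertices of $\Lambda$ formed by the following two arms from $q+1$ to $1$. Marked arrows have degree $1$ and the others have degree $0$.
\begin{align*}
 x\text{-arm:}\quad & q+1\xrightarrow{+1}q+2\xrightarrow{+1}\cdots\xrightarrow{+1}n=0\longrightarrow-1\longrightarrow\cdots\longrightarrow-m\xrightarrow{+1}1,\\
 y\text{-arm:}\quad & q+1\longrightarrow q\longrightarrow\cdots\longrightarrow1 .
\end{align*}
The $x$-arm has $p$ arrows and degree $r$. The $y$-arm has $q$ arrows and degree $0$. The arrows of degree $0$ are exactly the reversed arrows of $\Lambda'$.

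To an arrow $i\to j$ of degree $d$ we attach a morphism $\Delta(i)\to\Sigma^d\Delta(j)$. For $d=0$ it is the inclusion in \eqref{eq:simple}. For $d=1$ it is the class of \eqref{eq:cycle}, or of \eqref{eq:tail} with $i=-m$.

\begin{proposition}\label{prop:ext}
The paths of degree $d$ from $i$ to $j$ in $\Gamma$ form a basis of $\Hom(\Delta(i),\Sigma^d\Delta(j))$.
\end{proposition}

\begin{proof}
Splicing \eqref{eq:cycle} and \eqref{eq:tail} gives a projective resolution of $\Delta(i)$ with terms $P(v_0),P(v_1),\dots$, where the list $(v_0,v_1,\dots)$ is
\[ (i,1)\quad(i\leq0),\qquad\quad (i)\quad(1\leq i\leq q),\qquad\quad (i,i+1,\dots,n,1)\quad(q<i\leq n). \]
Each differential is multiplication by a path containing one of $a_{q+1},\dots,a_n$, and these arrows annihilate $\Delta(j)$. Therefore
\[ \Ext^d(\Delta(i),\Delta(j))=\Hom(P(v_d),\Delta(j))=e_j\Lambda'e_{v_d}, \]
which is to be read as zero if there is no $v_d$. The dimension of this space is the number of paths of degree $0$ from $v_d$ to $j$ in $\Gamma$. Now $v_1,v_2,\dots$ are the targets of the successive arrows of degree $1$ that can be reached from $i$. So this is also the number of paths of degree $d$ from $i$ to $j$, which is $0$ or $1$.

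It remains to see that every path gives a non-zero morphism. As every path is part of an arm, it suffices to treat the two arms. The $y$-arm is a composite of inclusions. In the $x$-arm, the composite $\Delta(0)\to\Delta(-m)\to\Sigma\Delta(1)$ is the class of \eqref{eq:tail} for $i=0$, because $P(1)\subset P(0)\subseteq P(-m)$. Up to sign, the whole arm is thus the Yoneda class of the resolution
\[ 0\to P(1)\to P(n)\to\cdots\to P(q+1)\to\Delta(q+1)\to0 . \]
This is the non-zero element $\id$ of $\Hom(P(1),\Delta(1))=\Ext^r(\Delta(q+1),\Delta(1))$.
\end{proof}

\subsection{Unrolling the quiver}
Let $\sE=\add\{\Sigma^d\Delta\mid d\in\IZ\}$. Let $\tG$ be the quiver whose vertices are the objects $\Sigma^d\Delta(i)$ and whose arrows are all shifts of the morphisms chosen above. Proposition~\ref{prop:ext} says that the indecomposable objects of $\sE$ form the path category of $\tG$.

Put $Z_{00}=\Delta(q+1)=S(q+1)$. The $x$-arm leads from $Z_{00}$ to $\Sigma^r\Delta(1)$, and the $y$-arm leads from $\Sigma^rZ_{00}$ to the same vertex. Hence the component of $Z_{00}$ is an infinite line
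\[ L:\qquad \cdots\xleftarrow{y_1}\bullet\xleftarrow{y_0}Z_{00}\xrightarrow{x_0}\cdots\xrightarrow{x_{p-1}}\Sigma^r\Delta(1)\xleftarrow{y_{-1}}\cdots\xleftarrow{y_{-q}}\Sigma^rZ_{00}\xrightarrow{x_p}\cdots \]
The arrows $x_i$ point to the right and are numbered from left to right. The arrows $y_j$ point to the left and are numbered from right to left. We have
\begin{equation}\label{eq:shift}
 \tG=L\sqcup\Sigma L\sqcup\dots\sqcup\Sigma^{r-1}L,\qquad \Sigma^rx_i=x_{i+p},\qquad \Sigma^ry_j=y_{j-q}.
\end{equation}

\section{Hom spaces: intervals and the dimension bound}

\noindent
Let $\fmod(\sE)$ be the category of contravariant linear functors from $\sE$ to vector spaces whose values on the vertices of $\tG$ have finite total dimension. These are the finite-dimensional representations of $\tG^{\mathrm{op}}$. Paths in $\tG$ have bounded length, so the representable functors belong to $\fmod(\sE)$, and every object has a projective resolution of length at most one by representable functors.

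By Gabriel's theorem, the indecomposable objects of $\fmod(\sE)$ are the \emph{interval modules}: they have $\kk$ at the vertices of a finite interval in one of the lines, identity maps inside the interval, and zero elsewhere. For interval modules $M$ and $N$,
\begin{equation}\label{eq:typeA}
 \hom(M,N)\leq1\qquad\text{and}\qquad\dim\Ext^1(M,N)\leq1 .
\end{equation}
Indeed, both spaces vanish for modules on different lines. On a single line, a morphism is given by a scalar at each common vertex, and neighbouring scalars agree. The second bound follows from the first by the AR formula \ref{A:typeA}, applied to a finite segment that contains both intervals.

Consider the homological functor
\[ H\colon\sD\to\fmod(\sE),\qquad HA=\Hom(-,A)|_{\sE}. \]
The total dimension of $HA$ is finite because $\Delta$ has finite projective dimension. Since $\Sigma\sE=\sE$, the module $H\Sigma A$ is obtained from $HA$ by transport along $\Sigma$. In particular, if $Hf$ is injective or surjective, then so is every $H\Sigma^df$.

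\begin{proposition}\label{prop:uct}
For all $A,B\in\sD$ there is an exact sequence
\[ 0\to\Ext^1(H\Sigma A,HB)\to\Hom(A,B)\xrightarrow{H}\Hom(HA,HB)\to0 . \]
The functor $H$ induces a bijection between indecomposable objects and interval modules.
\end{proposition}

\begin{proof}
As $\Delta$ generates $\sD$, only the zero object is killed by $H$. Taking cones, we see that $H$ reflects isomorphisms. By Yoneda's lemma, $\Hom(E,B)=\Hom(HE,HB)$ for $E\in\sE$.

Choose a resolution $0\to HE_1\to HE_0\to HA\to0$ with $E_0,E_1\in\sE$. The surjection comes from a morphism $E_0\to A$, whose cocone $K$ satisfies $HK\cong HE_1$. This isomorphism comes from a morphism $E_1\to K$, which is therefore invertible. We obtain a triangle $E_1\to E_0\to A\to\Sigma E_1$ and an exact sequence
\[ \Hom(\Sigma E_0,B)\to\Hom(\Sigma E_1,B)\to\Hom(A,B)\to\Hom(E_0,B)\to\Hom(E_1,B). \]
The cokernel of the first map is $\Ext^1(H\Sigma A,HB)$, and the kernel of the last is $\Hom(HA,HB)$. This proves the first claim, and shows that $H$ is full.

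Any $M\in\fmod(\sE)$ is the cokernel of an injection $Hf\colon HE_1\to HE_0$, and then $H$ sends the cone of $f$ to $M$. An additive functor that is full, is essentially surjective and reflects isomorphisms is bijective on isomorphism classes and matches the indecomposable objects.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.1]{BPP}}]\label{thm:hom}
For indecomposable objects $A,B\in\sD$ we have $\hom(A,B)\leq1$ if $r\geq2$, and $\hom(A,B)\leq2$ if $r=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:typeA}, each outer term in Proposition~\ref{prop:uct} has dimension at most $1$. If $r\geq2$, the intervals $HA$ and $H\Sigma A$ lie on different lines by \eqref{eq:shift}. At most one of them shares a line with $HB$, so one of the two terms vanishes.
\end{proof}

\section{Hom spaces: the two ends of an object}

\noindent
Let $\alpha$ and $\beta$ be arrows on the same line, with $\alpha$ to the left of $\beta$. We write $[\alpha,\beta]$ for the indecomposable object whose interval consists of the vertices between them, and we call $\alpha$ and $\beta$ its \emph{boundary arrows}. For example, if $E$ is a vertex of $\tG$, then $HE$ has as a basis the paths ending at $E$. So the boundary arrows of $E$ are the nearest left-pointing arrow on its left and the nearest right-pointing arrow on its right.

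\subsection{Ends}
For each arrow $\alpha\colon E\to E'$ of $\tG$, define $U_\alpha$ by a triangle
\[ U_\alpha\to E\xrightarrow{\alpha}E'\to\Sigma U_\alpha , \]
and put $X_i=U_{x_i}$ and $Y_j=U_{y_j}$. Then $\Sigma U_\alpha=U_{\Sigma\alpha}$. The map $H\alpha$ is injective, so $H\Sigma U_\alpha$ is its cokernel, with basis the paths ending at $E'$ that do not use $\alpha$. Thus
\begin{equation}\label{eq:mouth}
 \Sigma X_i=[x_i,x_{i+1}],\qquad \Sigma Y_j=[y_{j+1},y_j].
\end{equation}
In particular, the $U_\alpha$ are indecomposable and pairwise non-isomorphic. They form a set $\cU=\cU_\cX\sqcup\cU_\cY$, where $\cU_\cX$ consists of the $\Sigma^dX_i$ and $\cU_\cY$ of the $\Sigma^dY_j$.

\begin{definition}
Let $A\in\sD$ be indecomposable. Each of its two boundary arrows $\alpha$ determines an \emph{end} of $A$: the object $U_\alpha$ if $\alpha$ points out of the interval, and $\Sigma U_\alpha$ if $\alpha$ points into it.
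\end{definition}

\begin{proposition}\label{prop:ends}
For $U\in\cU$ and indecomposable $A\in\sD$, the dimension $\hom(U,A)$ is the number of times that $U$ occurs among the two ends of $A$.
\end{proposition}

\begin{proof}
Applying $\Hom(-,A)$ to the triangle defining $U_\alpha$ gives
\[ \hom(U_\alpha,A)=\dim\coker\,(HA)(\alpha)+\dim\ker\,(HA)(\Sigma^{-1}\alpha). \]
The map $(HA)(\beta)$ is bijective unless $\beta$ is a boundary arrow. It is $0\to\kk$ if $\beta$ points out of the interval, and $\kk\to0$ if $\beta$ points into it.
\end{proof}

For instance, when $r=1$ both ends of $[x_0,x_p]$ equal $X_p$, so the bound $2$ in Theorem~\ref{thm:hom} is attained.

\begin{corollary}\label{cor:ends}
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item We have $\tau X_i=X_{i-1}$ and $\tau Y_j=Y_{j-1}$. The ends of $U\in\cU$ are $U$ and $\SSS^{-1}U$.
\item An indecomposable object $A$ lies in $\cU$ if and only if the AR triangle ending at $A$ has an indecomposable middle term.
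\item Every autoequivalence $\varphi$ permutes each of $\cU_\cX$ and $\cU_\cY$, and sends the ends of $A$ to the ends of $\varphi A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For a vertex $E$ we have $\hom(E,\SSS X_i)=\hom(X_i,E)$. Both boundary arrows of $E$ point outwards, so this is non-zero exactly when $x_i$ is one of them, that is, when $E$ lies between $x_{i-1}$ and $x_i$. Hence $\SSS X_i=[x_{i-1},x_i]=\Sigma X_{i-1}$. By \eqref{eq:mouth}, the ends of $\Sigma X_i$ are $\Sigma X_i$ and $X_{i+1}=\SSS^{-1}\Sigma X_i$. The argument for $Y_j$ is the mirror image.

(2) Let $\tau A\to B\to A\xrightarrow{w}\SSS A$ be the AR triangle. For indecomposable $U$, the map $\Hom(U,w)$ has rank $1$ if $U=A$ and is zero otherwise. Therefore
\[ \hom(U,B)=\hom(U,\tau A)+\hom(U,A)-\delta_{U,A}-\delta_{\Sigma U,A}. \]
Sum over $U\in\cU$. By Proposition~\ref{prop:ends}, the left-hand side gives twice the number of indecomposable summands of $B$. The right-hand side gives $2$ if $A\in\cU$, and $4$ otherwise.

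(3) By (2), $\varphi$ permutes $\cU$, and so it respects ends by Proposition~\ref{prop:ends}. It commutes with $\Sigma^r\tau^p$. By (1) and \eqref{eq:shift}, this functor fixes $X_i$ and sends $Y_j$ to $Y_{j-p-q}$, so its fixed points in $\cU$ form the set $\cU_\cX$.
\end{proof}

\subsection{Objects with one end of each type}
Let $\ind\cZ$ be the set of indecomposable objects with one end in $\cU_\cX$ and one in $\cU_\cY$. It contains all vertices of $\tG$. For $i,j\in\IZ$ put
\[ Z_{ij}=\begin{cases}[y_j,x_i]&\text{if $y_j$ is to the left of $x_i$},\\ \Sigma^{-1}[x_i,y_j]&\text{otherwise.}\end{cases} \]
For $i=j=0$ this agrees with our earlier notation.

\begin{lemma}\label{lem:Z}
The set $\ind\cZ$ consists of the objects $\Sigma^dZ_{ij}$. The object $\Sigma^dZ_{ij}$ has ends $\Sigma^dX_i$ and $\Sigma^dY_j$, and is determined by them. Two triples $(d,i,j)$ give the same object if and only if they differ by a multiple of $(r,-p,q)$.
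\end{lemma}

\begin{proof}
By definition, the objects of $\ind\cZ$ are the shifts of the objects $[y_j,x_i]$ and $[x_i,y_j]$. Both boundary arrows point outwards in the first case and inwards in the second, which gives the ends. By \eqref{eq:shift}, triples giving the same ends differ by a multiple of $(r,-p,q)$. Such triples give the same object, as $\Sigma^rZ_{ij}=Z_{i+p,j-q}$.
\end{proof}

\begin{remark}\label{rem:dictionary}
Our terminology agrees with that of \cite{BPP}. By \cite[Theorem~B]{BGS}, the AR quiver of $\sD$ has components $\cX^k,\cY^k$ of type $\IZ A_\infty$ and $\cZ^k$ of type $\IZ A_\infty^\infty$. The formulas for $\Sigma$ in \cite{BGS} show that the $\cX$ components consist of the indecomposable objects with finite orbit under $\Sigma^r\tau^p$, and the $\cY$ components of those with finite orbit under $\Sigma^r\tau^{-q}$. Only finitely many objects have given ends. So these are the objects with both ends in $\cU_\cX$ and with both ends in $\cU_\cY$, respectively, and $\ind\cZ$ is the union of the $\cZ$ components. By Corollary~\ref{cor:ends}, $X_1,\dots,X_p$ and $Y_1,\dots,Y_q$ are consecutive objects at the mouths of an $\cX$ and a $\cY$ component. Up to order, they form the exceptional cycles that define the twist functors in \cite{BPP}.
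\end{remark}

\section{Twist functors and the autoequivalence group}

\noindent
Let $\Aut(\sD)$ be the group of isomorphism classes of $\kk$-linear triangle autoequivalences. Like the argument in \cite{BPP}, ours deals with standard autoequivalences, those given by complexes of bimodules. Chen and Zhang later showed that $\sD$ has no others; see \ref{A:standard}. Their result is used only to omit the word `standard'.

\subsection{The two twists}
Represent $X_1,\dots,X_p$ by bounded complexes of projective modules. Let $C$ be the cone of the evaluation map of bimodule complexes $\bigoplus_{i=1}^p\Hom_\Lambda(X_i,\Lambda)\otimes_\kk X_i\to\Lambda$. The \emph{twist functor} is $\TTT_\cX=-\otimes_\Lambda C$. It has the right adjoint $\Hom_\Lambda(C,-)$ on $\sD$. The objects $X_1,\dots,X_p$ represent the $\Sigma$-orbits in $\cU_\cX$, so there are triangles, natural in $B\in\sD$,
\[ \Sigma^{-1}\TTT_\cX B\xrightarrow{\partial_B}\FFF B\xrightarrow{\mathrm{ev}_B}B\xrightarrow{\eta_B}\TTT_\cX B,
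 \qquad \FFF B=\bigoplus_{W\in\cU_\cX}\Hom(W,B)\otimes W . \]
By Proposition~\ref{prop:ends}, if $B$ is indecomposable, then $\FFF B$ is the sum of those ends of $B$ that lie in $\cU_\cX$. The functor $\TTT_\cY$ is defined in the same way from $Y_1,\dots,Y_q$.

\begin{proposition}\label{prop:twist}
The functors $\TTT_\cX$ and $\TTT_\cY$ are autoequivalences, central in $\Aut(\sD)$. They satisfy $\TTT_\cX Z_{ij}=Z_{i+1,j}$ and $\TTT_\cY Z_{ij}=Z_{i,j+1}$.
\end{proposition}

\begin{proof}
We treat $\TTT=\TTT_\cX$; the other case is the same.

\Step{1} \emph{$\TTT$ fixes the objects of $\cU_\cY$ and acts as $\tau^{-1}$ on $\cU_\cX$.}

For $U\in\cU_\cY$ we have $\FFF U=0$. For $U\in\cU_\cX$ we have $\FFF U=U\oplus\SSS^{-1}U$, and $\mathrm{ev}_U$ is a split epimorphism. Hence $\TTT U=\Sigma\SSS^{-1}U=\tau^{-1}U$.

\Step{2} \emph{The map $\Hom(U,B)\to\Hom(\TTT U,\TTT B)$ is bijective for $U\in\cU$ and $B\in\sD$.}

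If $U\in\cU_\cY$, then $\eta_U$ is invertible and $U$ has no non-zero maps to shifts of $\FFF B$. The claim follows from $\TTT f\circ\eta_U=\eta_B\circ f$.

Let $U\in\cU_\cX$ and $V=\SSS^{-1}U=\Sigma^{-1}\TTT U$. Every map from a shift of $V$ to $B$ factors through $\mathrm{ev}_B$, so the sequence
\[ 0\to\Hom(V,\Sigma^{-1}\TTT B)\to\bigoplus_{W\in\cU_\cX}\Hom(W,B)\otimes\Hom(V,W)\to\Hom(V,B)\to0 \]
is exact. By Proposition~\ref{prop:ends} and Corollary~\ref{cor:ends}(1), the space $\bigoplus_W\Hom(V,W)$ has a basis consisting of $\id_V$ and a morphism $g\colon V\to U$. This holds also when $V=U$. The middle term thus has dimension $\hom(V,B)+\hom(U,B)$, and so $\hom(\TTT U,\TTT B)=\hom(U,B)$.

It remains to prove injectivity. The element $\kappa=\id_U\otimes g-g\otimes\id_V$ of $\Hom(V,\FFF U)$ is killed by $\mathrm{ev}_U$, so it factors through $\partial_U$. If $f\colon U\to B$ satisfies $\TTT f=0$, then $\FFF f\circ\partial_U=0$ by naturality. Hence $0=\FFF f\circ\kappa=f\otimes g-fg\otimes\id_V$, which forces $f=0$.

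\Step{3} \emph{$\TTT$ is an equivalence, and $\TTT Z_{ij}=Z_{i+1,j}$.}

Let $R$ be the right adjoint of $\TTT$. By Step~2, the cone of the unit $B\to R\TTT B$ receives no non-zero map from $\cU$. Every indecomposable object has ends, so this cone is zero and $\TTT$ is fully faithful. Its essential image is a triangulated subcategory, which contains $\cU_\cX$ by Step~1. It therefore contains $\FFF B$ and $\TTT B$, and hence $B$, for every $B$. The ends of $\TTT Z_{ij}$ are $X_{i+1}$ and $Y_j$, so $\TTT Z_{ij}=Z_{i+1,j}$ by Lemma~\ref{lem:Z}.

\Step{4} \emph{$\TTT$ is central.}

A standard autoequivalence $\varphi$ is induced by a dg functor. This gives quasi-isomorphisms from the Hom complex of $(X_i,B)$ to that of $(\varphi X_i,\varphi B)$, natural in $B$ and compatible with evaluation. Taking cones, we get $\varphi\TTT\cong\TTT'\varphi$, where $\TTT'$ is the twist defined by $\varphi X_1,\dots,\varphi X_p$. By Corollary~\ref{cor:ends}(3), these objects are $X_1,\dots,X_p$ up to order and shifts, so $\TTT'\cong\TTT$.
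\end{proof}

\subsection{The group}
Twisting modules by an algebra automorphism gives a functor isomorphic to the identity exactly when the automorphism is inner. Thus $\Out(\Lambda)$ is a subgroup of $\Aut(\sD)$.

\begin{lemma}\label{lem:out}
The stabiliser of $Z_{00}$ in $\Aut(\sD)$ is $\Out(\Lambda)$, and $\Out(\Lambda)\cong\kk^*$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ fixes $Z_{00}$. Then it fixes the ends $X_0$ and $Y_0$. It commutes with $\tau$ and $\Sigma$, so it fixes all of $\cU$, and then all of $\ind\cZ$ by Lemma~\ref{lem:Z}. Each simple module is either a vertex of $\tG$ or, by \eqref{eq:simple}, the cone of an arrow. Hence $\varphi$ fixes the simple modules. The numbers $\hom(A,\Sigma^dS(i))$ give the terms of the minimal projective complex of $A$, so $\varphi\Lambda\cong\Lambda$. The bimodule complex defining $\varphi$ is therefore isomorphic to a bimodule that is free of rank one as a right module. This means that $\varphi\in\Out(\Lambda)$.

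Conversely, let $\sigma$ be an automorphism of $\Lambda$. By \eqref{eq:simple}--\eqref{eq:tail}, $S(q)$ has projective dimension $r+1$ and the $S(i)$ with $q<i\leq n$ have projective dimension at most $r$. The other simple modules are the quotients $P(i)/P(i+1)$, of projective dimension $1$. So the quiver automorphism induced by $\sigma$ fixes $q$, and is then trivial. Thus $\sigma$ fixes all simple modules, including $Z_{00}$.

After composing with an inner automorphism, we may assume that $\sigma$ fixes every $e_i$. A non-zero path of length at least two is parallel to an arrow only if $r=1$ and $m>0$, and then the only such path is $a_{-1}c$ with $c=a_0\cdots a_{n-1}$. In that case, conjugation by $1+\mu c$ adds a multiple of $a_{-1}c$ to $a_{-1}$, which can be chosen freely, and it fixes the idempotents and the other arrows. So we may assume that $\sigma(a_i)=\lambda_ia_i$ with $\lambda_i\in\kk^*$, and any such scalars can occur. Conjugation by a unit congruent to $\sum u_ie_i$ modulo the radical multiplies $a_i$ by $u_i/u_{i+1}$ modulo longer paths. Hence $\sigma$ is inner if and only if $\lambda_0\cdots\lambda_{n-1}=1$, and this product identifies $\Out(\Lambda)$ with $\kk^*$.
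\end{proof}

\begin{theorem}[{\cite[Theorem~4.7]{BPP}}]\label{thm:aut}
The group $\Aut(\sD)$ is abelian. As an abelian group, it is generated by $\Sigma$, $\TTT_\cX$, $\TTT_\cY$ and the subgroup $\Out(\Lambda)\cong\kk^*$, with the single defining relation
\[ \Sigma^r=f_0\,\TTT_\cX^{\,m+r}\,\TTT_\cY^{\,r-n} \]
for a certain $f_0\in\Out(\Lambda)$. It is isomorphic to $\IZ^2\times\IZ/\gcd(r,n,m)\times\kk^*$.
\end{theorem}

\begin{proof}
Since $\Sigma$, $\TTT_\cX$ and $\TTT_\cY$ are central, there is a homomorphism
\[ \IZ^3\times\Out(\Lambda)\to\Aut(\sD),\qquad (d,i,j,f)\mapsto\Sigma^d\,\TTT_\cX^{\,i}\,\TTT_\cY^{\,j}f . \]
The displayed functor sends $Z_{00}$ to $\Sigma^dZ_{ij}$. By Corollary~\ref{cor:ends}(3) and Lemma~\ref{lem:Z}, every autoequivalence sends $Z_{00}$ to such an object. So the homomorphism is surjective by Lemma~\ref{lem:out}. The same two lemmas show that $f_0=\Sigma^r\TTT_\cX^{-p}\TTT_\cY^{\,q}$ lies in $\Out(\Lambda)$, and that the kernel is generated by $(r,-p,q,f_0^{-1})$. This is the stated presentation.

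The subgroup $\kk^*$ is divisible, hence a direct factor. The quotient is $\IZ^3/\IZ(r,-p,q)\cong\IZ^2\times\IZ/\gcd(r,p,q)$, and $\gcd(r,p,q)=\gcd(r,n,m)$.
\end{proof}

\section{Classification of silting subcategories and t-structures}\label{sec:silting}

\noindent
Three facts about $\sD$ are needed in order to apply the general results \ref{A:AI} and \ref{A:KY}. Bounded hearts are length categories, every silting subcategory meets $\ind\cZ$, and the orthogonal of an object of $\ind\cZ$ has Dynkin type $A$.

\subsection{Bounded hearts}

\begin{proposition}\label{prop:length}
The heart of a bounded t-structure on $\sD$ has finitely many indecomposable objects, and all its objects have finite length.
\end{proposition}

\begin{proof}
Choose $N$ such that the cohomology of $\Delta$ and of $\SSS\Delta$, with respect to the given t-structure, lies in degrees $-N,\dots,N$. For $A$ in the heart, the space
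\[ \Hom(\Sigma^d\Delta,A)\cong\Hom(A,\Sigma^d\SSS\Delta)^* \]
vanishes for $d>N$ by its first description and for $d<-N$ by its second. So $HA$ is supported on a finite set of vertices that does not depend on $A$, and this set contains only finitely many intervals.

We conclude as in \cite[\S6.1]{BPP}. Let $G$ be the sum of the indecomposable objects of the heart. If $A$ is a proper subobject of $B$, then $\id_B$ does not factor through $A$. As $B\in\add G$, this gives $\hom(G,A)<\hom(G,B)$. Hence chains of subobjects of $B$ have length at most $\hom(G,B)$.
\end{proof}

\subsection{Reduction to type $A$}

\begin{lemma}\label{lem:meets}
Every silting subcategory of $\sD$ contains an object of $\ind\cZ$.
\end{lemma}

\begin{proof}
Reduce the Euler form $\sum_d(-1)^d\hom(\Sigma^d(X_1\oplus\dots\oplus X_p),-)$ modulo $2$. This gives a homomorphism $K_0(\sD)\to\IZ/2$, which on an indecomposable object counts the ends in $\cU_\cX$. So it is non-zero exactly on those indecomposable objects that lie in $\ind\cZ$. By \ref{A:AI}, the indecomposable objects of a silting subcategory form a basis of $K_0(\sD)$, so it cannot vanish on all of them. (The use of $K_0$ at this point also appears in \cite[\S2.1]{Sardar}.)
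\end{proof}

Let $Z\in\ind\cZ$ and $\sZ=\thick(Z)$. By Lemma~\ref{lem:Z} and Proposition~\ref{prop:twist}, some autoequivalence sends $Z$ to $\Delta(1)$. Hence $Z$ is exceptional by Proposition~\ref{prop:ext}, and $\sZ=\add\{\Sigma^dZ\mid d\in\IZ\}$. Evaluation and coevaluation show that $\sZ$ is functorially finite. The triangles
\begin{equation}\label{eq:projection}
 \bigoplus_{d\in\IZ}\Hom(\Sigma^dZ,A)\otimes\Sigma^dZ\longrightarrow A\longrightarrow\pi A\longrightarrow\bigoplus_{d\in\IZ}\Hom(\Sigma^dZ,A)\otimes\Sigma^{d+1}Z
\end{equation}
define the projection $\pi\colon\sD\to\sZ^\perp$, which identifies $\sZ^\perp$ with $\sD/\sZ$.

\begin{lemma}\label{lem:typeA}
There is a triangle equivalence $\sZ^\perp\simeq\Db(\kk A_{n+m-1})$.
\end{lemma}

\begin{proof}
We may assume that $Z=\Delta(1)$. As $1$ is a sink of $\Gamma$, the other $\Delta(i)$ lie in $\sZ^\perp$. They generate it, because their sum is $\pi\Delta$. The vertices of $L$ strictly between $\Delta(1)$ and $\Sigma^r\Delta(1)$ comprise one shift of each of them. By Proposition~\ref{prop:ext}, the sum of these $n+m-1$ objects is a tilting object of $\sZ^\perp$ whose endomorphism algebra is a path algebra of type $A_{n+m-1}$. Now apply \ref{A:tilting}.
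\end{proof}

\subsection{The classification}
Fix any total order $\preceq$ on $\ind\cZ$, for instance the one chosen in \cite[\S6.5]{BPP}. We use the following notation from that article. For $V\in\sZ^\perp$, let $G_Z(V)$ be the cocone of a minimal left approximation of $V$ by $\add\{\Sigma^dZ\mid d\geq1\}$, and let
\[ \sZ^\perp_\prec=\add\{V\in\ind\sZ^\perp\mid G_Z(V)\in\ind\cZ\text{ and }G_Z(V)\prec Z\}. \]

\begin{theorem}[{\cite[Theorem~6.22]{BPP}}]\label{thm:silting}
The following sets are in bijection:
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item pairs $(Z,\sN)$ of an object $Z\in\ind\cZ$ and a silting subcategory $\sN$ of $\sZ^\perp\simeq\Db(\kk A_{n+m-1})$ with $\sN\cap\sZ^\perp_\prec=0$;
\item silting subcategories of $\sD$;
\item bounded t-structures on $\sD$;
\item bounded co-t-structures on $\sD$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Lambda$ has finite global dimension, Proposition~\ref{prop:length} and \ref{A:KY} give bijections between (2), (3) and (4).

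A silting subcategory $\sM$ has finitely many indecomposable objects. By Lemma~\ref{lem:meets}, the set $\sM\cap\ind\cZ$ therefore has a least element. Now fix $Z\in\ind\cZ$. By \ref{A:AI}, the map $\sM\mapsto\sN=\add\pi\sM$ is a bijection from the silting subcategories of $\sD$ containing $Z$ to the silting subcategories of $\sZ^\perp$. We must show that $Z$ is the least element of $\sM\cap\ind\cZ$ exactly when $\sN\cap\sZ^\perp_\prec=0$. This is immediate once we know that
\begin{equation}\label{eq:lift}
 \ind\sM=\{Z\}\cup G_Z(\ind\sN).
\end{equation}

Let $A\in\ind\sM$ with $A\neq Z$. As $\sM$ is silting, $A$ is not a shift of $Z$, and only terms with $d\geq0$ occur in \eqref{eq:projection}. Moreover $\Hom(A,\Sigma^dZ)=0$ for $d\geq1$, so the last map of \eqref{eq:projection} is a left approximation by $\add\{\Sigma^dZ\mid d\geq1\}$. It is minimal, since otherwise a shift of $Z$ would be a summand of $A$. Thus $A=G_Z(\pi A)$. Finally, $G_Z$ preserves direct sums and $\pi G_Z(V)=V$, so $\pi A$ is indecomposable. This proves \eqref{eq:lift}.
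\end{proof}

\begin{remark}\label{rem:lift}
Intervals also make $G_Z$, and hence $\sZ^\perp_\prec$, explicit. Take $Z=Z_{00}$, whose shifts are the sources of $\tG$. An indecomposable object $V$ lies in $\sZ^\perp$ if and only if its interval contains no source. Then \emph{the interval of $G_Z(V)$ arises from that of $V$ by adding each adjacent source $\Sigma^dZ$ with $d\geq0$.}

Indeed, $H\Sigma^dZ$ is simple. By Proposition~\ref{prop:uct}, $\Hom(V,\Sigma^{d+1}Z)=\Ext^1(HV,H\Sigma^dZ)$, which is $\kk$ if $\Sigma^dZ$ is adjacent to the interval and zero otherwise. The functor $H$ kills the approximation, so $HG_Z(V)$ has the stated support. Minimality excludes summands of $G_Z(V)$ in $\sZ$, and $\pi G_Z(V)=V$, so $G_Z(V)$ is indecomposable.
\end{remark}

\section{An example: $\Lambda(2,3,1)$}\label{sec:example}

\noindent
Here $p=3$ and $q=1$. We have $\Delta(2)=S(2)$, $\Delta(0)=S(0)$, $\Delta(1)=P(1)$ and $\Delta(-1)=P(-1)/P(1)$. The quiver $\tG$ consists of the line
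\[ \cdots\to P(1)\xleftarrow{y_0}S(2)\xrightarrow{x_0}\Sigma S(0)\xrightarrow{x_1}\Sigma\Delta(-1)\xrightarrow{x_2}\Sigma^2P(1)\xleftarrow{y_{-1}}\Sigma^2S(2)\to\cdots \]
and its suspension. Taking cocones of the arrows gives
\[ X_0=P(2),\qquad X_1=S(-1),\qquad X_2=\Sigma P(-1),\qquad Y_0=\Sigma^{-1}S(1). \]
The relation of Theorem~\ref{thm:aut} is $\Sigma^2=f_0\TTT_\cX^3\TTT_\cY^{-1}$, and $\Aut(\sD)\cong\IZ^2\times\kk^*$.

For $Z=S(2)$, the indecomposable objects of $\sZ^\perp\simeq\Db(\kk A_3)$ correspond, up to shift, to the six intervals in the three vertices between $S(2)$ and $\Sigma^2S(2)$. One of these objects is $[x_0,x_1]=\Sigma P(2)$. By Remark~\ref{rem:lift}, $G_Z$ sends $\Sigma^{d+1}P(2)$ to $\Sigma^d[y_0,x_1]=\Sigma^{d+1}S(0)$ if $d\geq0$, and fixes it if $d<0$.

\appendix

\section{Terminology and quoted results}\label{app}

\noindent
An object $Z$ is \emph{exceptional} if $\bigoplus_d\Hom(Z,\Sigma^dZ)=\kk$. A subcategory $\sM=\add\sM$ is \emph{silting} if $\Hom(\sM,\Sigma^d\sM)=0$ for all $d>0$ and $\thick(\sM)$ is the whole category. An object $T$ is \emph{tilting} if $\Hom(T,\Sigma^dT)=0$ for all $d\neq0$ and $\thick(T)$ is the whole category. We write $\sZ^\perp$ for the subcategory of objects $A$ with $\Hom(\sZ,A)=0$.

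Of the following results, the proof of Theorem~\ref{thm:hom} uses only the first.

\begin{enumerate}[label=(A\arabic*),leftmargin=3em,itemsep=0.8ex]
\item\label{A:typeA} The indecomposable representations of a finite quiver of type $A$ are the interval modules. For such modules $\Ext^1(M,N)\cong\Hom(N,\tau M)^*$, where $\tau M$ is indecomposable or zero; see \cite{ARS}.

\item\label{A:serre} The bounded derived category of a finite-dimensional algebra of finite global dimension is Hom-finite and Krull--Schmidt. It has a Serre functor $\SSS$, which commutes with all autoequivalences, and AR triangles with $\tau=\Sigma^{-1}\SSS$; see \cite{Happel,RVdB}.

\item\label{A:standard} Every $\kk$-linear triangle equivalence between the bounded derived categories of derived-discrete algebras of finite global dimension is standard \cite[Theorem~3.6]{ChenZhang}.

\item\label{A:tilting} A thick subcategory of $\sD$ with a tilting object $T$ is equivalent to the perfect derived category of $\mathrm{End}(T)$ \cite{Keller}. All orientations of $A_t$ have equivalent derived categories \cite{Happel}.

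\item\label{A:AI} In a Krull--Schmidt triangulated category, the indecomposable objects of a silting subcategory form a basis of $K_0$ \cite[Theorem~2.27]{AI}. Let $\sZ$ be a functorially finite thick subcategory, and let $\sM_0$ be a silting subcategory of $\sZ$. Then the quotient functor induces a bijection from the silting subcategories containing $\sM_0$ to the silting subcategories of the Verdier quotient by $\sZ$ \cite[Theorem~2.37]{AI}.

\item\label{A:KY} For a finite-dimensional algebra there are bijections between silting subcategories of the perfect derived category, bounded co-t-structures on the perfect derived category, and bounded t-structures with length heart on the bounded derived category \cite[Theorem~6.1]{KY}.
\end{enumerate}

\end{document}
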